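\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Up}{\mathcal U}
\newcommand{\Dn}{\mathcal D}
\newcommand{\St}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Volume}{Volume}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\sv}{sv}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Plane partitions as rounded product matrix processes]
{Random plane partitions as rounded product matrix processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin, Gorin, and Strahov proved that diagonal slices of a $q$-distributed skew plane partition
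converge, as $q\to1$, to the squared singular values of products of truncated Haar unitary
matrices. We give a short proof by a coupling. Perform the truncations one row at a time, and after
each step round the squared singular values up to integer powers of $q$. The outcome has exactly
the law of the slices. Since singular values are monotone, the rounding errors at worst add up. This
proves the theorem, together with an almost sure error bound valid for every $q$.
\end{abstract}
\maketitle

\section{Introduction}

Several discrete models of statistical mechanics degenerate to spectra of random matrices of a
fixed size. For products of matrices such a result was found by Borodin, Gorin, and Strahov
\cite[Theorem 2.9]{BGS}. Take a skew plane partition $\Pi$ of a given support with probability
proportional to $q^{\Volume(\Pi)}$, and read the numbers $q^{\Pi_{i,j}}$ along several diagonals
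issuing from the top vertical segment of the boundary. The theorem says that, as $q\to1$, these
numbers converge jointly to the squared singular values of successive products of truncated Haar
unitary matrices. The same connection was later applied to last passage percolation by Berezin
and Strahov \cite{BerezinStrahov}.

We know of two approaches to this theorem. Both begin by writing the law of the diagonals as a
Schur process, following Okounkov and Reshetikhin \cite{OR,ORskew}, and they differ in the passage
to the limit. The proof in \cite{BGS} establishes uniform asymptotics for Schur functions, for skew
Schur functions, and, by induction, for Schur functions at unions of geometric progressions. The
limit is then matched with the determinantal densities of Kieburg, Kuijlaars, and Stivigny
\cite{KKS}. The second approach compares moments. It combines the Cauchy identity, the symmetry
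between the label and the variables of a Schur polynomial, and the functional equation for
spherical functions. It is sketched in \cite[Section 8]{BGS}, and was carried out for Macdonald
processes by Ahn \cite{Ahn}; see also Ahn and Strahov \cite{AhnStrahov}.

The purpose of this paper is to replace the passage to the limit by an identity which holds at
fixed $q$. For matrices with one column, the identity says that the integer part of an
exponential random variable is geometric. In general it reads as follows. Let the squared singular
values of a tall matrix be distinct powers of $q$. Multiply the matrix on the left by a Haar unitary
matrix, delete the last row, and round the new squared singular values up to powers of $q$. Then
\emph{the result is exactly one step of the Schur process} (Lemma \ref{LemmaRounding}). The reason
is that the integral of a monomial over $[qz,z]$ is a monomial in $z$.

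Now run two sequences with the same unitary matrices, one with rounding and one without. The first
is the Schur process, and the second is the product matrix process. Each matrix step is monotone
and homogeneous, and each rounding costs a factor of at most $q^{-1}$. Therefore the two sequences
differ by a bounded power of $q$, and the theorem follows.

This argument needs no asymptotics of symmetric functions, no spherical functions, no moments,
and no formula for the density of a product of matrices. Apart from linear algebra, we quote only
the tableau formula for Schur polynomials. The conclusion, Theorem \ref{MainTheorem}, is also
stronger than convergence. If the support lies in an $A\times B$ rectangle, then for every $q$ the
entries on the chosen diagonals are almost surely within $A+B$ of the base $q$ logarithms of the
squared singular values. As in \cite{Ahn}, the restriction imposed in \cite{BGS} on the size of the
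first unitary matrix is not needed. Unlike \cite{Ahn}, we treat only complex matrices.

The preparatory statements are known, and we prove them so that the whole argument is in view. The
reduction of a truncation to deletions of single rows is taken from Kuijlaars
\cite[Section 4]{Kuijlaars}. The law of one deletion (Lemma \ref{LemmaOneRow}) is
\cite[Proposition 4.1]{Kuijlaars}; it is a variant of a result of Baryshnikov \cite{Baryshnikov} and a
special case of one of Forrester and Rains \cite{ForresterRains}, and the change of variables used to
prove it is that of Anderson \cite{Anderson}. Proposition \ref{PropMarginal} is
\cite[Proposition 2.8]{BGS}, and we derive it by the transfer matrices of \cite{OR,ORskew} and the
local bijection of Fomin \cite{Fomin} and Pak \cite{Pak}. What we believe to be new is Lemma
\ref{LemmaRounding} and the coupling built on it. The lemma has a familiar additive relative: the
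number of integer Gelfand--Tsetlin patterns and the volume of the Gelfand--Tsetlin polytope are
given by the same Vandermonde determinant, after a shift of the top row. Compare Cohn, Larsen, and
Propp \cite{CLP} with Olshanski \cite{Olshanski}.

\medskip

Section \ref{SectionResults} contains the definitions, three propositions, and the theorem. The
matrices are treated in Section \ref{SectionRows}, the coupling in Section \ref{SectionRounding},
and the plane partitions in Section \ref{SectionPlane}, where the proof ends. The Appendix checks
that the limit process has the explicit density by which it is described in \cite{BGS}.

\section{Notation and statement of results}\label{SectionResults}

\subsection{Product matrix processes}\label{SectionProcess}
Fix $n\geq1$ and let $W=\{x\in\R^n:\ 0<x_1\leq\dots\leq x_n\}$. For $x\in W$ write
$$
\sqrt x=\diag(\sqrt{x_1},\dots,\sqrt{x_n}),\qquad
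\triangle(x)=\prod_{i<j}(x_j-x_i)=\det\bigl[x_i^{j-1}\bigr].
$$
Determinants are of size $n\times n$ unless stated otherwise, and inequalities between vectors
are coordinatewise. If $X$ has $n$ columns and rank $n$, then $\sv(X)\in W$ denotes the vector of
eigenvalues of $X^*X$, that is, of the squared singular values of $X$. The $r\times s$
\emph{truncation} of a matrix is its upper left corner of that size. Every submatrix of a Haar
unitary matrix has full rank almost surely.

Let $l,p\geq1$. For $1\leq j\leq l+p-1$ fix integers $\nu_j\geq0$ and $m_j\geq n+\nu_j$, and take
independent Haar distributed matrices $U_j\in U(m_j)$. Starting from $\nu_0=0$ and the $n\times n$
identity matrix $X_0$, set
$$
X_j=T_jX_{j-1},\qquad T_j\ \text{the $(n+\nu_j)\times(n+\nu_{j-1})$ truncation of $U_j$}.
$$
If $n+\nu_{j-1}>m_j$, there is no such truncation. In that case we set
$X_j=T_j(X_{j-1}^*X_{j-1})^{1/2}$, where $T_j$ is the $(n+\nu_j)\times n$ truncation of $U_j$;
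see Remark \ref{RemarkSizes}. Put
$$
x^k=\sv(X_{l+k-1}),\qquad 1\leq k\leq p.
$$
The random configuration $\{(k,x^k_i)\}$ in $\{1,\dots,p\}\times\R_{>0}$ is the \emph{product matrix
process} with parameters $n$, $m_j$, $\nu_j$.

For $n\leq r\leq m$ let $K_{r,m}(x,\cdot)$ be the law of $\sv(T\sqrt x)$, where $T$ is the
$r\times n$ truncation of a Haar matrix from $U(m)$. This is a Markov kernel on $W$. The deletion of
one row corresponds to
$$
P_a=K_{n+a-1,\,n+a},\qquad a=1,2,\dots.
$$
To the $j$th factor we attach the list of positive integers
$$
I_j=(m_j-n,\ m_j-n-1,\ \dots,\ \nu_j+1)
$$
of length $M_j=m_j-n-\nu_j\geq0$. Let
\begin{equation}\label{Labels}
(a_1,\dots,a_N)=(I_1,I_2,\dots,I_{l+p-1}),\qquad d_k=M_1+\dots+M_{l+k-1},
\end{equation}
so that $d_p=N$. Denote by $x(0),\dots,x(N)$ the Markov chain on $W$ which starts at
$x(0)=(1,\dots,1)$ and makes its $t$th step according to $P_{a_t}$.

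\begin{prop}\label{PropRows}
The sequences $(x^1,\dots,x^p)$ and $(x(d_1),\dots,x(d_p))$ have the same law.
\end{prop}

\subsection{Coupling with the Schur process}
Fix $0<q<1$. For partitions $\lambda$, $\mu$ write $\lambda\prec\mu$ if
$\mu_1\geq\lambda_1\geq\mu_2\geq\lambda_2\geq\dots$, and let $|\lambda|=\sum_i\lambda_i$. For an integer
$a$ define two matrices indexed by all partitions,
$$
\Up_a(\lambda,\mu)=q^{a(|\mu|-|\lambda|)}\mathbf 1_{\lambda\prec\mu},\qquad
\Dn_a(\lambda,\mu)=q^{a(|\mu|-|\lambda|)}\mathbf 1_{\mu\prec\lambda}.
$$
The Schur polynomial $s_\lambda(u_1,\dots,u_r)$ is the symmetric polynomial
$\det[u_j^{\lambda_i+r-i}]_{i,j=1}^r/\det[u_j^{r-i}]_{i,j=1}^r$ if $\lambda$ has at most $r$ nonzero
parts, and is zero otherwise. The tableau formula, see Macdonald \cite[Chapter I, (5.12)]{Macdonald},
states that
\begin{equation}\label{Tableau}
(\Up_{c_1}\cdots\Up_{c_r})(\emptyset,\lambda)=s_\lambda(q^{c_1},\dots,q^{c_r}).
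\end{equation}
We consider the Schur process $\emptyset=\mu^0\prec\mu^1\prec\dots\prec\mu^N$ with the law
\begin{equation}\label{SchurProcess}
\Prob(\mu^1,\dots,\mu^N)\ \propto\ s_{\mu^N}(1,q,\dots,q^{n-1})\prod_{t=1}^N\Up_{a_t}(\mu^{t-1},\mu^t).
\end{equation}
Almost surely, each $\mu^t$ has at most $n$ nonzero parts.

\begin{prop}\label{PropCoupling}
The Schur process \eqref{SchurProcess} and the chain $x(t)$ can be defined on one probability
space so that, almost surely,
\begin{equation}\label{CouplingBound}
-(t+n-i)\ \leq\ \mu^t_i-\log_qx_i(t)\ \leq\ i-1,\qquad 0\leq t\leq N,\quad 1\leq i\leq n.
\end{equation}
\end{prop}

\subsection{Random skew plane partitions}
Let $B^A$ be the rectangle with $A$ rows and $B$ columns, and let $\pi\subset B^A$ be a Young diagram
with $\pi_1<B$. A skew plane partition with support $B^A/\pi$ is an array of nonnegative integers
$\Pi_{i,j}$, $(i,j)\in B^A/\pi$, weakly decreasing along rows and down columns. We choose it with
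probability proportional to $q^{\Volume(\Pi)}$, where $\Volume(\Pi)=\sum\Pi_{i,j}$.

For $1\leq k\leq A+B+1$, the entries on the diagonal $j-i=k-A-1$ form a partition $\lambda^{(k)}$. Put
$\LL=\{A+\pi_i-i+1:\ 1\leq i\leq A\}$. In terms of the diagonals, the definition of a skew plane
partition reads
\begin{equation}\label{Interlacing}
\lambda^{(1)}=\lambda^{(A+B+1)}=\emptyset,\qquad
\lambda^{(k)}\prec\lambda^{(k+1)}\ \ (k\in\LL),\qquad
\lambda^{(k+1)}\prec\lambda^{(k)}\ \ (k\notin\LL).
\end{equation}
Split $\LL$ into maximal runs of consecutive integers,
$$
\LL=\bigcup_{k=1}^l\{\beta_{2k},\dots,\beta_{2k-1}-1\},\qquad
A+\pi_1+1=\beta_1>\beta_2>\dots>\beta_{2l}.
$$
The runs are the vertical segments of the upper left boundary of $B^A/\pi$. Choose integers
$\beta_2\leq\alpha_1<\dots<\alpha_p\leq\beta_1$, set $n=B-\pi_1$, and define
\begin{equation}\label{Parameters}
\begin{aligned}
m_1&=A+B+1-\beta_2,&\quad \nu_1&=A+\pi_1+1-\alpha_1,\\
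m_k&=A+B+1-\beta_{2k},& \nu_k&=A+\pi_1+1-\beta_{2k-1}&&(2\leq k\leq l),\\
m_{l+k}&=A+B+1-\alpha_k,& \nu_{l+k}&=A+\pi_1+1-\alpha_{k+1}&&(1\leq k\leq p-1).
\end{aligned}
\end{equation}

\begin{prop}\label{PropMarginal}
For the parameters \eqref{Parameters}, the sequences $(\lambda^{(\alpha_1)},\dots,\lambda^{(\alpha_p)})$
and $(\mu^{d_1},\dots,\mu^{d_p})$ have the same law.
\end{prop}

The three propositions combine into the main result.

\begin{thm}\label{MainTheorem}
Let $(x^1,\dots,x^p)$ be the product matrix process with the parameters \eqref{Parameters}. For every
$0<q<1$ it can be coupled with the diagonals $(\lambda^{(\alpha_1)},\dots,\lambda^{(\alpha_p)})$ of the
random skew plane partition so that, almost surely,
\begin{equation}\label{MainBound}
\bigl|\lambda_i^{(\alpha_k)}-\log_qx_i^k\bigr|\leq A+B,\qquad 1\leq k\leq p,\quad 1\leq i\leq n.
\end{equation}
In particular, if $q=e^{-\epsilon}$ and $\epsilon\to0+$, then the point process
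$$
\Bigl\{\Bigl(k,\ e^{-\epsilon\lambda_i^{(\alpha_k)}}\Bigr):\ 1\leq k\leq p,\ 1\leq i\leq n\Bigr\}
$$
converges in distribution to the product matrix process.
\end{thm}

\begin{remark}
The last assertion is \cite[Theorem 2.9]{BGS}, where it is assumed in addition that
$\alpha_p<\beta_1$ and $m_1\geq2n+\nu_1$. Without the latter condition some $x^k_i$ equal $1$, and
points are counted with multiplicity.
\end{remark}

\begin{remark}\label{RemarkSizes}
For the parameters \eqref{Parameters}, the inequality $n+\nu_{j-1}>m_j$ occurs exactly when
$l\geq2$, $p\geq2$, and $j=l+1$. In this case the literal product $T_{l+1}T_l\cdots T_1$ is not defined,
and the limit in \cite{BGS} is specified by the density \cite[(2.4)]{BGS}. The convention of Section
\ref{SectionProcess}, which follows \cite[Remark 2.2]{KKS}, gives precisely that density; see the
Appendix.
\end{remark}

\section{Proof of Proposition \ref{PropRows}}\label{SectionRows}

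Let $n\leq r,s\leq m$, let $T$ be the $r\times s$ truncation of a Haar matrix from $U(m)$, and let $X$ be
a fixed $s\times n$ matrix with $\sv(X)=x$. Write
$X=V\left(\begin{smallmatrix}\sqrt x\\ 0\end{smallmatrix}\right)V'$ with $V$ and $V'$ unitary. Since $TV$ has
the same law as $T$,
\begin{equation}\label{Invariance}
\sv(TX)\ \text{has the law}\ K_{r,m}(x,\cdot).
\end{equation}
Hence $\sv(X_0),\sv(X_1),\dots$ is a Markov chain started at $(1,\dots,1)$, with the kernels
$K_{n+\nu_j,m_j}$. This holds in both cases of the definition of $X_j$.

Now let $r<m$, and let $U\in U(m)$ and $V\in U(m-1)$ be independent Haar matrices. The matrix
$\diag(V,1)U$ is Haar distributed. Its $r\times n$ truncation is $T'T''$, where $T'$ is the
$r\times(m-1)$ truncation of $V$ and $T''$ is the $(m-1)\times n$ truncation of $U$. Applying
\eqref{Invariance} to $T'$ and $X=T''\sqrt x$, we obtain $K_{r,m}=P_{m-n}K_{r,m-1}$, where the left
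kernel acts first. As $K_{r,r}$ is the identity kernel,
\begin{equation}\label{Factorization}
K_{n+\nu,m}=P_{m-n}P_{m-n-1}\cdots P_{\nu+1}.
\end{equation}
In view of \eqref{Labels}, this is the claim. \qed

\section{Rounding of singular values. Proof of Proposition \ref{PropCoupling}}\label{SectionRounding}

Let $a\geq1$ and $(a)_n=a(a+1)\cdots(a+n-1)$. Integration row by row gives
\begin{equation}\label{BoxIntegral}
(a)_n\int_{u_1}^{v_1}dy_1\cdots\int_{u_n}^{v_n}dy_n\ \det\bigl[y_i^{a+j-2}\bigr]
=\det\bigl[v_i^{a+j-1}-u_i^{a+j-1}\bigr].
\end{equation}

\begin{lem}\label{LemmaOneRow}
Let $0=x_0<x_1<\dots<x_n$. The measure $P_a(x,\cdot)$ is concentrated on the box
$\prod_{i=1}^n(x_{i-1},x_i)$, where it has the density
\begin{equation}\label{OneRowDensity}
(a)_n\,\frac{\det\bigl[y_i^{a+j-2}\bigr]}{\det\bigl[x_i^{a+j-1}\bigr]}
=(a)_n\,\frac{\triangle(y)}{\triangle(x)}\prod_{i=1}^n\frac{y_i^{a-1}}{x_i^a}.
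\end{equation}
\end{lem}

\begin{proof}
Let $T$ be the $(n+a-1)\times n$ truncation of a Haar matrix $U\in U(n+a)$. Then $T^*T=I-vv^*$, where
$v^*$ consists of the first $n$ entries of the last row of $U$. Put $w_i=|v_i|^2$ and
$w_0=1-w_1-\dots-w_n$. The last row is uniform on the unit sphere of $\C^{n+a}$, so the squared moduli
of its entries are uniform on the simplex. Thus $(w_1,\dots,w_n)$ has density proportional to
$w_0^{a-1}$ on the set $\{w_0,\dots,w_n>0\}$.

The vector $y=\sv(T\sqrt x)$ is the spectrum of $\diag(x)-(\sqrt x\,v)(\sqrt x\,v)^*$. The characteristic
polynomial of this rank one perturbation is
$\prod_{i=1}^n(\zeta-x_i)\cdot\bigl(1+\sum_{i=1}^n\frac{x_iw_i}{\zeta-x_i}\bigr)$. Equivalently,
$$
\frac{\prod_{i=1}^n(\zeta-y_i)}{\prod_{i=0}^n(\zeta-x_i)}=\sum_{i=0}^n\frac{w_i}{\zeta-x_i}.
$$
If all $w_i$ are positive, the right side has a zero in each interval $(x_{i-1},x_i)$, so $y$ lies in
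the box. Conversely, for $y$ in the box the residues of the left side are positive and sum to $1$.
Hence $w\mapsto y$ is a bijection onto the box. The coefficients of $\prod_i(\zeta-y_i)$ are an invertible
affine function of $(w_1,\dots,w_n)$, and their Jacobian with respect to $y$ is $\pm\triangle(y)$. The
residue at $0$ gives $w_0=\prod_i(y_i/x_i)$. So the density of $y$ is proportional to
$\triangle(y)\prod_iy_i^{a-1}=\det[y_i^{a+j-2}]$. To normalize it, use \eqref{BoxIntegral} and note that
$\det[x_i^{a+j-1}-x_{i-1}^{a+j-1}]=\det[x_i^{a+j-1}]$ by row operations.
\end{proof}

For $y>0$ let $\lceil y\rceil$ be the smallest integer power of $q$ that is at least $y$, so that
\begin{equation}\label{RoundingError}
y\leq\lceil y\rceil<q^{-1}y.
\end{equation}
Vectors are rounded coordinatewise. For a partition $\lambda$ with at most $n$ nonzero parts put
$$
z(\lambda)=\bigl(q^{\lambda_1+n-1},q^{\lambda_2+n-2},\dots,q^{\lambda_n}\bigr),\qquad
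h(\lambda)=s_\lambda(1,q,\dots,q^{n-1})=\frac{\triangle(z(\lambda))}{\triangle(z(\emptyset))}.
$$
The last equality is the definition of $s_\lambda$. The coordinates of $z(\lambda)$ are strictly
increasing, even when $\lambda=\emptyset$.

\begin{lem}\label{LemmaRounding}
Let $y$ have the law $P_a(z(\lambda),\cdot)$. Then almost surely $\lceil y\rceil=z(\mu)$ for a partition
$\mu$ with at most $n$ nonzero parts, and for each such partition
$$
\Prob\bigl(\lceil y\rceil=z(\mu)\bigr)=\gamma_a\,\Up_a(\lambda,\mu)\,\frac{h(\mu)}{h(\lambda)},
\qquad\text{where}\quad \gamma_a=\prod_{j=1}^n\bigl(1-q^{a+j-1}\bigr).
$$
\end{lem}

\begin{proof}
Put $x=z(\lambda)$, $x_0=0$, and $\lambda_0=\infty$. The interval $(x_{i-1},x_i]$ is the disjoint union
of the intervals $(qz_i,z_i]$ with $z_i=q^{\mu_i+n-i}$ and $\lambda_i\leq\mu_i\leq\lambda_{i-1}$. Up to a null
set, the box of Lemma \ref{LemmaOneRow} is therefore tiled by the cells $\prod_i(qz_i,z_i]$, where
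$z=z(\mu)$ and $\lambda\prec\mu$. The event $\lceil y\rceil=z$ means that $y$ falls in the corresponding
cell. By \eqref{OneRowDensity} and \eqref{BoxIntegral}, its probability is
\[
\frac{\det\bigl[(1-q^{a+j-1})\,z_i^{a+j-1}\bigr]}{\det\bigl[x_i^{a+j-1}\bigr]}
=\gamma_a\,\frac{\triangle(z)}{\triangle(x)}\prod_{i=1}^n\Bigl(\frac{z_i}{x_i}\Bigr)^a
=\gamma_a\,q^{a(|\mu|-|\lambda|)}\,\frac{h(\mu)}{h(\lambda)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropCoupling}]
Take independent matrices $R_1,\dots,R_N$, where $R_t$ is the $(n+a_t-1)\times n$ truncation of a Haar
matrix from $U(n+a_t)$, and put $F_t(x)=\sv(R_t\sqrt x)$. Starting from $x(0)=(1,\dots,1)$ and
$\mu^0=\emptyset$, define
$$
x(t)=F_t\bigl(x(t-1)\bigr),\qquad z(\mu^t)=\bigl\lceil F_t\bigl(z(\mu^{t-1})\bigr)\bigr\rceil.
$$
The first sequence has the required law by the definition of $P_a$. The second is a Markov chain with
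the transition probabilities of Lemma \ref{LemmaRounding}. Their product telescopes to
$h(\mu^N)\prod_t\gamma_{a_t}\Up_{a_t}(\mu^{t-1},\mu^t)$, which is \eqref{SchurProcess}.

The coordinates of $F_t(x)$ are the $n$ largest eigenvalues of $R_t\diag(x)R_t^*$. Hence
$F_t(cx)=cF_t(x)$ for $c>0$, and, by the min-max principle, $x\leq x'$ implies $F_t(x)\leq F_t(x')$. We claim
that
\begin{equation}\label{Sandwich}
q^{n-1}x(t)\leq z(\mu^t)\leq q^{-t}x(t).
\end{equation}
For $t=0$ this says that $q^{n-1}\leq q^{n-i}\leq1$. To pass from $t-1$ to $t$, apply $F_t$ to all three
terms and use \eqref{RoundingError}. Taking $\log_q$ of the $i$th coordinate in \eqref{Sandwich} gives
\eqref{CouplingBound}.
\end{proof}

\section{Proof of Proposition \ref{PropMarginal} and Theorem \ref{MainTheorem}}\label{SectionPlane}

All matrices in this section have nonnegative entries, so sums can be rearranged freely. We need the
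one variable case of the skew Cauchy identity.

\begin{lem}\label{LemmaCommutation}
If $a>b$, then $\Up_a\Dn_b=(1-q^{a-b})^{-1}\Dn_b\Up_a$.
\end{lem}

\begin{proof}
Fix $\lambda$ and $\mu$, and put $u_i=\max(\lambda_i,\mu_i)$, $v_i=\min(\lambda_i,\mu_i)$. The entry
$(\Up_a\Dn_b)(\lambda,\mu)$ is a sum over the partitions $\rho$ with $\rho_1\geq u_1$ and
$u_{i+1}\leq\rho_{i+1}\leq v_i$ for all $i\geq1$. The entry $(\Dn_b\Up_a)(\lambda,\mu)$ is a sum over the
partitions $\sigma$ with $u_{i+1}\leq\sigma_i\leq v_i$ for all $i\geq1$. The formulas
$$
g=\rho_1-u_1,\qquad \sigma_i=u_{i+1}+v_i-\rho_{i+1}
$$
define a bijection $\rho\leftrightarrow(g,\sigma)$, where $g$ ranges over the nonnegative integers. We have
$|\rho|+|\sigma|=|\lambda|+|\mu|+g$, and so
$$
a(|\rho|-|\lambda|)+b(|\mu|-|\rho|)=(a-b)g+b(|\sigma|-|\lambda|)+a(|\mu|-|\sigma|).
$$
Raise $q$ to these powers and sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropMarginal}]
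Give the step from $\lambda^{(j)}$ to $\lambda^{(j+1)}$ the label $\beta_1-j$. Put $\St_j=\Up_{\beta_1-j}$ for
$j\in\LL$, and $\St_j=\Dn_{\beta_1-j}$ otherwise. Since $A+B+1-n=\beta_1$, the formulas \eqref{Parameters}
have the following meaning. The labels of the steps $j\in\LL$ with $j<\alpha_1$ form the lists
$I_l,\dots,I_1$. The labels of the steps $\alpha_k\leq j<\alpha_{k+1}$, all of which lie in $\LL$, form
the list $I_{l+k}$.

Summation by parts gives
$$
\Volume(\Pi)=\sum_{j=1}^{A+B}(\beta_1-j)\bigl(|\lambda^{(j+1)}|-|\lambda^{(j)}|\bigr).
$$
By \eqref{Interlacing}, the weight of a sequence of diagonals is thus
$\prod_j\St_j(\lambda^{(j)},\lambda^{(j+1)})$, and the law of the chosen diagonals is proportional to
\begin{multline*}
(\St_1\cdots\St_{\alpha_1-1})\bigl(\emptyset,\lambda^{(\alpha_1)}\bigr)
\cdot\prod_{k=1}^{p-1}\bigl(\Up_{a_{d_k+1}}\cdots\Up_{a_{d_{k+1}}}\bigr)
\bigl(\lambda^{(\alpha_k)},\lambda^{(\alpha_{k+1})}\bigr)\\
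\times(\St_{\alpha_p}\cdots\St_{A+B})\bigl(\lambda^{(\alpha_p)},\emptyset\bigr).
\end{multline*}
In the first and in the last factor, move every $\Dn$ to the left of every $\Up$. The labels decrease
with $j$, so Lemma \ref{LemmaCommutation} applies to each exchange, and only a constant is produced.

In the first factor the matrices $\Dn$ can now be dropped, because
$\Dn_b(\emptyset,\lambda)=\mathbf 1_{\lambda=\emptyset}$. What remains equals
$(\Up_{a_1}\cdots\Up_{a_{d_1}})(\emptyset,\lambda^{(\alpha_1)})$, since \eqref{Tableau} does not depend on the
order of the labels. In the last factor the matrices $\Up$ can be dropped, because
$\Up_a(\lambda,\emptyset)=\mathbf 1_{\lambda=\emptyset}$. As $\Dn_{-c}$ is the transpose of $\Up_c$, formula
\eqref{Tableau} shows that what remains is
$$
(\Dn_0\Dn_{-1}\cdots\Dn_{1-n})\bigl(\lambda^{(\alpha_p)},\emptyset\bigr)=s_{\lambda^{(\alpha_p)}}(1,q,\dots,q^{n-1}).
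$$
We have arrived at the marginal of \eqref{SchurProcess} at the times $d_1,\dots,d_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Observe the coupling of Proposition \ref{PropCoupling} at the times $d_1,\dots,d_p$. By Propositions
\ref{PropRows} and \ref{PropMarginal}, this couples the product matrix process with the chosen
diagonals. Since $d_k\leq|\LL|=A$ and $n\leq B$, the bound \eqref{CouplingBound} implies
\eqref{MainBound}. For $q=e^{-\epsilon}$ it becomes
$$
e^{-\epsilon(A+B)}\,x_i^k\ \leq\ e^{-\epsilon\lambda_i^{(\alpha_k)}}\ \leq\ e^{\epsilon(A+B)}\,x_i^k.
$$
The law of the array $(x_i^k)$ does not depend on $\epsilon$. Hence the array in the middle converges to it
in distribution, and so do the corresponding point processes.
\end{proof}

\section{Appendix. The density of the product matrix process}

Nothing in this section is used above. We recover from Lemma \ref{LemmaOneRow} the formula
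\cite[(2.4)]{BGS}, which is derived there from \cite{KKS}; the computation follows
\cite[Section 4]{Kuijlaars}. Assume, as in \cite{BGS}, that $M_1\geq n$ and $M_j\geq1$ for all $j$. Write
$u_+^r=u^r\mathbf 1_{u>0}$, and put
$$
\varphi_j(x,y)=y^{\nu_j}(x-y)_+^{M_j-1}x^{n-m_j},\qquad C_j=\prod_{a\in I_j}(a)_n,
$$
$$
w_k^{(1)}(y)=y^{\nu_1+k-1}(1-y)_+^{M_1-n},\qquad
w_k^{(j)}(y)=\int_0^\infty w_k^{(j-1)}(x)\,\varphi_j(x,y)\,dx.
$$

\begin{prop}
The density of $(x^1,\dots,x^p)$ on $W^p$ is
\begin{equation}\label{Density}
\frac1Z\,\triangle(x^p)\,\det\bigl[w_k^{(l)}(x_i^1)\bigr]\,
\prod_{r=1}^{p-1}\det\bigl[\varphi_{l+r}(x_i^r,x_k^{r+1})\bigr],
\end{equation}
where
$$
Z=\frac{\prod_{i=1}^n\Gamma(i)\Gamma(M_1-n+i)\ \prod_{j=2}^{l+p-1}\Gamma(M_j)^n}{\prod_{j=1}^{l+p-1}C_j}.
$$
Moreover, with $c_l=\Gamma(M_1-n+1)\prod_{j=2}^l\Gamma(M_j)$, we have for $0<y<1$
\begin{equation}\label{Meijer}
w_k^{(l)}(y)=c_l\,G^{l,0}_{l,l}\left(\begin{matrix}m_l-n,&\dots,&m_2-n,&m_1-2n+k\\
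\nu_l,&\dots,&\nu_2,&\nu_1+k-1\end{matrix}\ \middle|\ y\right).
\end{equation}
\end{prop}

\begin{proof}
We use the Andr\'eief identity
$\int_W\det[f_i(u_k)]\det[g_i(u_k)]\,du=\det[\int_0^\infty f_ig_k]$. First we show that, for $x$ with
distinct coordinates,
\begin{equation}\label{Kernel}
K_{n+\nu_j,m_j}(x,dy)=\frac{C_j}{\Gamma(M_j)^n}\,\frac{\triangle(y)}{\triangle(x)}
\det\bigl[\varphi_j(x_i,y_k)\bigr]\,dy.
\end{equation}
Omit the index $j$ and argue by induction on $M$. For $M=1$ this is Lemma \ref{LemmaOneRow}, because
$\det[\mathbf 1_{y_k<x_i}]$ is almost everywhere on $W$ the indicator of the box. For $M\geq2$ we have
$K_{n+\nu,m}=K_{n+\nu+1,m}P_{\nu+1}$ by \eqref{Factorization}, and the Andr\'eief identity reduces the
induction step to
$$
\int_y^x\frac{u^{\nu+1}(x-u)^{M-2}x^{n-m}}{\Gamma(M-1)}\cdot\frac{y^\nu}{u^{\nu+1}}\,du
=\frac{y^\nu(x-y)^{M-1}x^{n-m}}{\Gamma(M)},\qquad y<x.
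$$

Next take $j=1$ and let $x\to(1,\dots,1)$. The left side of \eqref{Kernel} converges weakly to the law
of $\sv(T_1)$. This law is concentrated on $\{y_n<1\}$, since $I-T_1^*T_1=S^*S$ for an $M_1\times n$
submatrix $S$ of $U_1$, which has rank $n$. On this set the densities converge locally uniformly.
Indeed, $\det[f_k(x_i)]/\triangle(x)\to\det[f_k^{(i-1)}(1)/\Gamma(i)]$ for the polynomials
$f_k(u)=(u-y_k)^{M_1-1}$. As $\det[(1-y_k)^{n-i}]=\triangle(y)$, the density of $\sv(T_1)$ is
$$
\frac{C_1}{\prod_{i=1}^n\Gamma(i)\Gamma(M_1-n+i)}\,\triangle(y)\det\bigl[w_k^{(1)}(y_i)\bigr].
$$
Multiply it by the kernels \eqref{Kernel} with $j=2,\dots,l+p-1$. All Vandermonde determinants but the
last one cancel. Integrating out $\sv(X_1),\dots,\sv(X_{l-1})$ by the Andr\'eief identity gives
\eqref{Density}.

Finally, the beta integral gives
$\int_0^\infty y^{s-1}\varphi_j(x,y)\,dy=x^{s-1}\Gamma(M_j)\Gamma(\nu_j+s)/\Gamma(m_j-n+s)$ for
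$\operatorname{Re}s>0$. Consequently,
$$
\int_0^1y^{s-1}w_k^{(l)}(y)\,dy=c_l\,\frac{\Gamma(\nu_1+k-1+s)}{\Gamma(m_1-2n+k+s)}
\prod_{j=2}^l\frac{\Gamma(\nu_j+s)}{\Gamma(m_j-n+s)}.
$$
The Meijer $G$-function in \eqref{Meijer} is the inverse Mellin transform of this ratio of Gamma
functions, which proves \eqref{Meijer}.
\end{proof}

\end{document}
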